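\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hfill\rule{0.5em}{0.9em}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\begin{document}

\begin{center}
{\Large\bf On the Exceptional Slopes of Quasi-progressions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 10pt

Colour the non-negative integers with $+1$ and $-1$, and call the absolute
value of the sum of the colours in a finite set its discrepancy. Roth [3]
showed that some arithmetic progression in $\{0,1,\ldots,n\}$ has
discrepancy of order at least $n^{1/4}$. Erd\H{o}s asked whether the
homogeneous progressions $\{d,2d,\ldots,kd\}$ are enough to force unbounded
discrepancy, and Tao [16] proved that they are.

The question changes character when the difference may be a real number. For
real $\alpha\ge1$ and integers $0\le s\le t$, the {\em quasi-progression}
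$Q(\alpha;s,t)$ of {\em slope} $\alpha$ consists of the integers
$\lfloor j\alpha\rfloor$ with $s\le j\le t$. For a given colouring, let
$D_\alpha(n)$ be the largest discrepancy of a quasi-progression of slope
$\alpha$ inside $\{0,1,\ldots,n\}$. One can now hope to show that nearly
every slope is unbalanced on its own.

There can be exceptions. Beck [8] showed that any countable family of integer
sequences admits a colouring under which each has bounded partial sums, so
any countable set of slopes can have $D_\alpha$ bounded. In the other
direction, he proved [10] that under every colouring, almost every $\alpha$
has $D_\alpha(n)\ge\log^*n$ infinitely often. Vijay [15], developing a method
of Hochberg [13], raised this to $(\log n)^{1/4-o(1)}$. These results leave
the exceptional set anywhere between a countable set and a null set. For
sequences in the unit interval, the corresponding question has a classical
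answer. The $x$ for which $[0,x)$ has bounded discrepancy form a countable
set (Schmidt [4]), and those for which it has discrepancy $o(\log n)$ form a
set of Hausdorff dimension $0$ (Hal\'asz [9]).

We answer the question for quasi-progressions. {\em Under every colouring,
$D_\alpha(n)\to\infty$ for all but countably many $\alpha$.} More generally,
the table shows how large a set of slopes can be kept to a given rate of
growth by a single colouring. Dimension means Hausdorff dimension, and
logarithms are natural.

\begin{center}
\begin{tabular}{l|l}
bound on $D_\alpha(n)$ & largest possible set of slopes\\ \hline
$O(1)$ & countable\\
$o(\log\log n)$ & uncountable, of dimension $0$\\
$(\kappa+o(1))\log\log n$ & dimension $1/(1+e^{1/\kappa})$\\
$o(\log n)$ & dimension $1/2$\\
$O(\log n)$ & dimension $1$
\end{tabular}
\end{center}

We begin with the examples, all of which come from the alternating colouring.
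They follow quickly from known results.

\head{Theorem 1} Let $\chi(n)=(-1)^n$.

(a) If $\psi$ increases to infinity, then uncountably many $\alpha$ satisfy
$D_\alpha(n)\le\psi(n)$ for all large $n$.

(b) For $\kappa>0$, the $\alpha$ with $D_\alpha(n)\le\kappa\log\log n+2$ for
all $n\ge3$ form a set of dimension at least $1/(1+e^{1/\kappa})$.

(c) The $\alpha$ with $D_\alpha(n)=O(\log n)$ form a set of dimension $1$.

\head{Proof} Let $\alpha=[1;a_1,a_2,\ldots]$ with every $a_i$ even. Let $q_i$
be the denominators of its convergents, and $k(n)$ the largest $k$ with
$q_k\le n$. A formula of O'Bryant, Reznick and Serbinowska [14, Section 4]
gives $|\sum_{j=1}^n(-1)^{\lfloor j\alpha\rfloor}|\le k(n)/2+1$. Hence
$D_\alpha(n)\le k(n)+2$. For (a), choose $m_i$ with $\psi(m_i)\ge i+2$, and
let each $a_i$ be $2m_i$ or $2m_i+2$.

For (b), put $\lambda=e^{1/\kappa}$ and $m_i=\lceil\exp(\lambda^i)\rceil$, and
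let $a_i$ range over the even numbers in $[2m_i,4m_i)$. Then
$k(n)\le\kappa\log\log n$. These $\alpha$ form a Cantor set in which each
interval of generation $k-1$ contains $m_k$ intervals of generation $k$. The
odd values of $a_k$ leave gaps between them of length at least
$\varepsilon_k=\frac12(4^km_1\cdots m_k)^{-2}$. By [11, Example 4.6], such a
set has dimension at least
$$\liminf_{k\to\infty}\frac{\log(m_1\cdots m_{k-1})}{-\log(m_k\varepsilon_k)}
=\frac1{1+\lambda}.$$

Finally, if $\alpha/2$ has bounded partial quotients, then $n/2+O(\log n)$ of
its first $n$ multiples have fractional part below $1/2$ (see [14, Section
2]), so $D_\alpha(n)=O(\log n)$. Such numbers have dimension $1$ by
Jarn\'{\i}k's theorem [1]. \qed

\medskip
Our main result says that no colouring, however irregular, does better.

\head{Theorem 2} Let $\chi$ be any $2$-colouring of the non-negative
integers.

(a) $D_\alpha(n)\to\infty$ for all but countably many $\alpha\ge1$.

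(b) For every $\kappa>0$,
$$\dim\left\{\alpha:\liminf_{n\to\infty}\frac{D_\alpha(n)}{\log\log n}
\le\kappa\right\}\le\frac1{1+e^{1/\kappa}}.$$

(c) The set of $\alpha$ with $\liminf_{n\to\infty}D_\alpha(n)/\log n=0$ has
dimension at most $1/2$.

\head{Proof} It is enough to treat $\alpha\in[1,A]$ for a fixed integer
$A\ge2$. Put
$$E(K,n)=\{\alpha\in[1,A]:D_\alpha(n)\le K\}.$$
By part (a) of the Main Lemma below, $\bigcap_nE(K,n)$ has only rational
limit points. A set of reals has countably many isolated points, so this set
is countable. The union over integers $K$ gives (a).

The {\em $\gamma$-content} of a set is the infimum of $\sum|I|^\gamma$ over
its countable covers by intervals $I$. If a sequence of sets has summable
$\gamma$-contents, the points lying in infinitely many of them form a set of
dimension at most $\gamma$. Since $D_\alpha(n)$ is non-decreasing in $n$, a
slope in the set in (b) lies in $E(\kappa'\log\log2^k,2^k)$ for infinitely
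many $k$, whenever $\kappa'>\kappa$. A slope in the set in (c) lies in
$E(\delta\log2^k,2^k)$ for infinitely many $k$, whenever $\delta>0$. Parts
(b) and (c) of the Main Lemma finish the proof. \qed

\medskip
The table follows from the two theorems, on letting $\kappa\to0$ for its
second row and $\kappa\to\infty$ for its fourth. Part (c) also strengthens
the theorems of Beck and Vijay for $2$-colourings: almost every $\alpha$ has
$D_\alpha(n)\ge c(\alpha)\log n$ for all large $n$, with $c(\alpha)>0$. The
rest of the paper is devoted to the following statement.

\head{Main Lemma} Fix $\chi$ and $A$, and let $0<\gamma\le1$.

(a) For every $K$, the set $\bigcap_nE(K,n)$ has no irrational limit point.

(b) If $\kappa>0$ and $\gamma>1/(1+e^{1/\kappa})$, then
$E(\kappa\log\log n,n)$ has $\gamma$-content $O((\log n)^{-2})$.

(c) If $\gamma>1/2$, there is $\delta>0$ such that $E(\delta\log n,n)$ has
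$\gamma$-content $O(n^{-\delta})$.

\medskip
\noindent{\em Remark:} Part (a) solves the analogue of Erd\H{o}s's problem for
every set of slopes with an irrational limit point. The original problem sits
at a rational limit point. Indeed, the slope $1+1/d$ omits just the integers
congruent to $-1$ modulo $d+1$, so Tao's theorem says that the slopes $1$ and
$1+1/d$, $d\ge1$, cannot be balanced uniformly. Those with $d$ even can, by
the alternating colouring. Thus irrationality is needed in (a). We obtain no
new bound for Erd\H{o}s's problem itself.

The proof first exchanges many nearby slopes for all the translates of one
slope, by a mean-square estimate related to a lemma of Beck (see [15, Lemma
2]). We then follow the places where the colour changes, as in [13] and [15].
In place of orthogonal functions we use Schmidt's idea [4, 5] of making the
range of a walk grow from one scale to the next, in a form close to Liardet's
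[7]. Wei [17] recently used an oscillation potential for colourings of random
point sets. The difficulty here is that the colour changes may be sparse and
irregular. We attach the potential to the changes themselves, so that their
density does not affect the gain per scale. The dimensions $1/2$ and
$1/(1+\lambda)$ appear in the work of Good [2] and \L uczak [12] on large
partial quotients, and the covering in part (b) is modelled on the latter.

\head{Proof} We work with $\theta=1/\alpha\in[1/A,1]$ and regard $E(K,n)$ as a
set of values of $\theta$. This changes contents by a bounded factor. From
now on $K$ is a positive integer, $\|u\|$ is the distance from $u$ to the
nearest integer, and $e(u)=e^{2\pi iu}$. Implied constants may depend on $A$,
$\gamma$ and $\kappa$.

The {\em window} of length $H\ge2$ at $x$ is the function on the integers
given by $w(v)=\chi(x+v)$ for $1\le v<H$, and $w(v)=0$ otherwise. Put
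$$w_j(y)=w(\lfloor(j+y)/\theta\rfloor).$$
We say that $\theta$ is {\em $K$-flat} on the window if
$|\sum_{j=s}^tw_j(y)|\le K$ for all integers $s\le t$ and {\em all} real $y$.

\head{Lemma 1} Let $0<\eta\le1/H$, and let $I\subseteq[1/A,1]$ be an interval
of length at most $\eta^2/100$. Suppose that $I$ contains $R$ points of
$E(K,N+H)$ at mutual distances at least $1/N$. Then for all but
$O(\eta^{-4}N/R)$ of the integers $x\in[1,N]$, every $\theta\in I$ with
\begin{equation}\label{dio}
\|h\theta\|\ge\eta\qquad(1\le h\le H)
\end{equation}
is $K$-flat on the window of length $H$ at $x$.

\head{Proof} Let the points be $\theta_1,\ldots,\theta_R$. Call $x$ {\em bad}
if there is a real $y$ with $\|x\theta_\nu+y\|\ge\eta/4$ for every $\nu$. Let
$J=\lceil8\eta^{-2}\rceil$. The Fej\'er kernel
$\sum_{|k|<J}(1-|k|/J)e(ku)$ is at most $1/(4J\|u\|^2)$, hence at most $1/2$
when $\|u\|\ge\eta/4$. Summing it over $u=x\theta_\nu+y$, we see that a bad
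$x$ satisfies
$$\sum_{k=1}^{J-1}\Big|\sum_\nu e(kx\theta_\nu)\Big|\ge R/4.$$
For $1\le k<J$ the numbers $k\theta_\nu$ are $1/N$-separated modulo $1$. The
dual form of the large sieve inequality [6] therefore gives
$\sum_{x\le N}|\sum_\nu e(kx\theta_\nu)|^2\le2NR$. By the Cauchy--Schwarz
inequality, at most $32J^2N/R$ values of $x$ are bad.

Suppose that $x$ is not bad, that $\theta\in I$ satisfies (\ref{dio}), and
that $y$ is real. An integer $v$ has the form $\lfloor(j+y)/\theta\rfloor$
exactly when
$$\lceil(v+1)\theta-y\rceil-\lceil v\theta-y\rceil=1.$$
The points $v\theta$, $1\le v\le H$, cut the circle into half-open arcs of
length at least $\eta$. Moving $y$ to the middle of its arc changes none of
the corresponding numbers $\lceil v\theta-y\rceil$, so we may assume that
$\|v\theta-y\|\ge\eta/2$ for these $v$. Choose $\nu$ with
$\|x\theta_\nu+y\|<\eta/4$. As $H|\theta_\nu-\theta|\le\eta/100$, the integer
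$\lceil(x+v)\theta_\nu\rceil-\lceil v\theta-y\rceil$ is the same for all
$1\le v\le H$. So for $1\le v<H$, the number $v$ has the form
$\lfloor(j+y)/\theta\rfloor$ if and only if $x+v$ has the form
$\lfloor j/\theta_\nu\rfloor$. Every non-zero sum $\sum_{j=s}^tw_j(y)$ is thus
the sum of $\chi$ over a quasi-progression of slope $1/\theta_\nu$ in
$\{0,\ldots,N+H\}$. \qed

\head{Lemma 2} There is an integer $C=C(\gamma)$ with the following property.
For all large $H$ and all $K$, there is a window of length $H$ on which every
$\theta\in E(K,H^C)$ is $K$-flat, apart from a set of $\gamma$-content
$O(1/H)$.

\head{Proof} Put $\mu=\lceil3/\gamma\rceil$, $\eta=H^{-\mu}$, $R=\eta^{-7}$,
$N=\eta^{-4\mu}$ and $C=4\mu^2+1$, so that $N+H\le H^C$. The $\theta$
violating (\ref{dio}) have content $O(H^2\eta^\gamma)=O(1/H)$.

Cut $[1/A,1]$ into $O(\eta^{-2})$ intervals of length at most $\eta^2/100$.
If one of them does not contain $R$ points of $E(K,H^C)$ that are
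$1/N$-separated, its part of $E(K,H^C)$ is covered by $R$ intervals of length
$2/N$. These parts have total content $O(\eta^{-9}N^{-\gamma})=O(1/H)$. To
the other intervals we apply Lemma 1. Together they exclude
$O(\eta^{-6}N/R)=O(\eta N)$ values of $x$, so some $x$ serves for all of
them. \qed

\medskip
Now fix a window of length $H$, and an irrational $\theta$ that is $K$-flat
on it. Put $g(p)=w(p)-w(p-1)$. As in [15], we call $p$ a {\em switch value}
if $g(p)\ne0$. The set $P\subseteq[1,H]$ of switch values does not depend on
$\theta$. We have $|g(p)|=2$ on $P$, except that $|g(1)|=|g(H)|=1$. The colour
is constant between consecutive switch values, so by flatness they are less
than $(K+1)A$ apart. Hence
\begin{equation}\label{dense}
|P|\ge H/(2AK).
\end{equation}
Write $p\theta=j_p+y_p$, with $j_p$ an integer and $0\le y_p<1$. For
$0\le y<y'<1$ we have
\begin{equation}\label{jump}
w_j(y')-w_j(y)=\sum_{p\in P:\ j_p=j,\ y<y_p\le y'}g(p).
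\end{equation}

Let $i_0$ be the least integer with $2^{i_0}\ge\max(16,A)$. For $i\ge i_0$, an
{\em $i$-strip} is an interval $[k2^{-i},(k+1)2^{-i})\subseteq[0,1)$ with $k$
an integer. We say that $p$ lies in a strip if $y_p$ does. If $p<p'$ lie in
the same strip then $j_p<j_{p'}$, because $\theta\ge2^{-i}$.

Let $p^-$ and $p^+$ be the switch values just before and just after $p$ in its
$i$-strip. The {\em backward} and {\em forward $i$-gaps} of $p$ are the sets
of integers in $(j_{p^-},j_p)$ and in $(j_p,j_{p^+})$. If $p^-$ or $p^+$ does
not exist, the gap is a half-line. By (\ref{jump}), the string of values
$w_j(y)$ on either gap is the same for all $y$ in the strip. The {\em range}
of a string is the largest absolute value of a sum of consecutive entries.
Equivalently, it is the largest partial sum minus the smallest, the empty sum
included. Let $b_i(p)$ and $f_i(p)$ be the ranges on the backward and forward
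$i$-gaps. They are integers in $[0,K]$, and they are non-decreasing in $i$,
since gaps grow as strips shrink.

Let $i_0\le i<i'$. Call $X\subseteq P$ {\em $(i,i')$-scattered} if it lies in
one $i$-strip, and no member of $X$ shares its $i'$-strip with another switch
value in $[\min X,\max X]$. In that case, for each $q\in X$,
\begin{equation}\label{see}
\mbox{the two $i'$-gaps of $q$ cover all } j\ne j_q \mbox{ with }
j_{\min X}\le j\le j_{\max X}.
\end{equation}

\head{Lemma 3} Let $X$ be $(i,i')$-scattered, and let $p\in X$ be neither its
least nor its greatest member. For $q\in X$, put $\rho(q)=f_{i'}(q)$ if $q<p$,
and $\rho(q)=b_{i'}(q)$ if $q>p$. If $q,q'\in X$ and $y_q<y_p<y_{q'}$, then
$$\rho(q)+\rho(q')\ge b_i(p)+f_i(p)+|g(p)|.$$

\head{Proof} For $y$ in the $i$-strip, consider the string $w_j(y)$,
$j_{p^-}<j<j_{p^+}$. Its partial sums before the entry $j_p$ span an interval
of length $b_i(p)$, and the remaining ones span an interval of length
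$f_i(p)$. Let $\Delta(y)$ be the midpoint of the second interval minus that
of the first. The range of the whole string is at least
$$\frac{b_i(p)+f_i(p)}2+|\Delta(y)|.$$
By (\ref{see}), this range is at most $\rho(q)$ when $y=y_q$, and at most
$\rho(q')$ when $y=y_{q'}$. By (\ref{jump}),
$\Delta(y_{q'})-\Delta(y_q)=g(p)$. Adding the two bounds proves the
lemma. \qed

\medskip
It follows that each well-separated convergent of $\theta$ costs a full unit
of discrepancy.

\head{Lemma 4} Let $M=10^4AK^5$ and $T_0=1$, and let $T_{l+1}$ be the least
denominator of a convergent of $\theta$ with $T_{l+1}\ge MT_l$. Then
$T_{K+2}>H$.

\head{Proof} Suppose not. For $l\ge1$ define $i_l\ge i_0$ by
$2T_l\le2^{i_l}<4T_l$, and put
$$\Phi_l=\sum_{p\in P}\big(b_{i_l}(p)+f_{i_l}(p)\big),\qquad\mbox{so that }
0\le\Phi_l\le2K|P|.$$
Fix $1\le l\le K+1$. Cut $[1,H]$ into blocks of $T_{l+1}$ consecutive
integers, the last possibly shorter, and sort $P$ into classes by block and by
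$i_l$-strip. There are at most $4T_l\cdot2H/T_{l+1}\le8H/M$ classes. By the
best approximation property of convergents,
$\|h\theta\|>1/(2T_{l+1})\ge2^{-i_{l+1}}$ for $0<h<T_{l+1}$. So every class is
$(i_l,i_{l+1})$-scattered.

Call a subset of a class a {\em chain} if $y_p$ is a monotone function of $p$
on it. By the Erd\H{o}s--Szekeres theorem, any $k$ members of a class include
a chain of size at least $\sqrt k$. Removing it lowers $\sqrt k$ by at least
$1/2$, so a class of size $k$ splits into at most $2\sqrt k$ chains. By
Cauchy--Schwarz and (\ref{dense}), the total number $G$ of chains satisfies
$$G\le2\sqrt{8H|P|/M}\le8|P|\sqrt{AK/M}=0.08\,|P|/K^2.$$

Apply Lemma 3 to each interior member $p$ of a chain, taking for $q,q'$ its
two neighbours in the chain. The left side consists of the forward range of
the predecessor and the backward range of the successor. Thus no term of
$\Phi_{l+1}$ is used twice. The two ends of a chain are left out, at a cost
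of at most $2K+2$ each. Since $\sum_p|g(p)|=2|P|-2$, we obtain
$$\Phi_{l+1}-\Phi_l\ge2|P|-2-(4K+4)G\ge2|P|-10KG>\Big(2-\frac1K\Big)|P|.$$
Summing over $l$ gives $\Phi_{K+2}>(K+1)(2-1/K)|P|\ge2K|P|$, a
contradiction. \qed

\medskip
We can now prove part (a) of the Main Lemma. Suppose that $\theta$ is an
irrational limit point of $\bigcap_nE(K,n)$. Take $H=T_{K+2}$, and choose
$\eta\le1/H$ so that (\ref{dio}) holds. The hypotheses of Lemma 1 hold for a
small interval around $\theta$, with $R$ as large as we please and $N$ large
in terms of the chosen points. Thus $\theta$ is $K$-flat on some window of
length $H$, contrary to Lemma 4.

For part (b), choose $1<\lambda<e^{1/\kappa}$ with $\gamma(1+\lambda)>1$. Let
$n$ be large, and let $L$ be the largest integer with $2^{CL}\le n$. Put
$$H=2^L,\qquad K=\lceil\kappa\log\log n\rceil=\kappa\log L+O(1),\qquad
Z=\exp((\log L)^3).$$
By Lemma 2, it suffices to show that the irrational $\theta$ that are $K$-flat
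on a given window of length $H$ have content $O(L^{-2})$. For each such
$\theta$ there is an $l\le K+1$ with
\begin{equation}\label{leap}
T_l\le H\quad\mbox{and}\quad T_{l+1}\ge\max(T_l,Z)^\lambda.
\end{equation}
Otherwise induction would give $\log T_l\le\lambda^l\log Z=o(L)$ for all
$l\le K+2$, contrary to Lemma 4.

Let $r_k$ be the convergent with denominator $T_k$, where $r_0=0$. Let $r_k'$
be the convergent immediately before $r_{k+1}$. Its denominator lies in
$[T_k,MT_k)$, and $|r_k'-r_k|\le T_k^{-2}$. Fractions with such denominators
are $(MT_k)^{-2}$-separated, so $r_k$ leaves at most $3M^2$ possibilities for
$r_k'$. A rational has two continued fraction expansions, so $r_k'$ and the
next partial quotient leave at most two possibilities for $r_{k+1}$. That
partial quotient is at most $T_{k+1}/T_k$.

Let $Y\le H$ be the power of $2$ with $Y\le T_l<2Y$. The $l$ partial quotients
just mentioned, for $k<l$, have product below $2Y$. There are at most
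$2Y(1+\log2Y)^l$ such $l$-tuples. Hence, for a given $Y$ and all $l\le K+1$
together, the number of possible $r_l'$ is at most
$$Y\big(O(M^2L)\big)^{K+2}=Y\exp(O((\log L)^2))=YZ^{o(1)}.$$
By (\ref{leap}), $|\theta-r_l'|\le1/(T_lT_{l+1})\le Y^{-1}\max(Y,Z)^{-\lambda}$.
Summing over the $L+1$ values of $Y$, we bound the content by
$$Z^{o(1)}\sum_YY^{1-\gamma}\max(Y,Z)^{-\gamma\lambda}
\le Z^{1-\gamma(1+\lambda)+o(1)}=O(L^{-2}).$$
This proves (b).

\medskip
Lemma 4 is too wasteful for part (c), since it spends about $\log K$ dyadic
scales on each unit of discrepancy. We shall replace the convergents of
$\theta$ by the best approximations visible from each switch value. We still
assume that $\theta$ is irrational and $K$-flat on a window of length $H=2^L$.

\head{Lemma 5} Let $X$ be $(i,i')$-scattered, and suppose that
$b_i(p)=b_{i'}(p)$ and $f_i(p)=f_{i'}(p)$ for all $p\in X$. Then $|X|\le4$.

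\head{Proof} For $p<q$ in $X$, (\ref{see}) gives $f_{i'}(p)\ge b_i(q)$ and
$b_{i'}(q)\ge f_i(p)$, so $f_i(p)=b_i(q)$. If $p_1<\cdots<p_5$ are in $X$, it
follows that the backward and forward ranges of $p_2,p_3,p_4$ all have one
value $\rho$. Apply Lemma 3 to these three, with $p$ the one whose $y_p$ is
the median. It gives $2\rho\ge2\rho+1$, which is absurd. \qed

\medskip
For integers $t$ and $i\ge0$, a {\em $(t,i)$-cell} is a dyadic rectangle
$$[k2^t,(k+1)2^t)\times[k'2^{-i},(k'+1)2^{-i})$$
in $\mathbb R\times(\mathbb R/\mathbb Z)$. It is {\em occupied} if it contains
a point $(p,y_p)$ with $p\in P$; we then say that it contains $p$. The
{\em $m$-excess} of an occupied $(t,i)$-cell is one less than the number of
occupied $(t-m,i+m)$-cells inside it. Empty cells have excess $0$. The total
$m$-excess of the $(t,i)$-cells is the number of occupied $(t-m,i+m)$-cells
minus the number of occupied $(t,i)$-cells. By telescoping, for any $t$, $i$
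and $m$,
\begin{equation}\label{tele}
\sum_{k\ge0}\big(\mbox{total $m$-excess of the $(t-km,i+km)$-cells}\big)\le|P|.
\end{equation}

For $p\in P$ and $i\ge i_0$, take a non-zero $h$ of least absolute value with
$p+h\in P$ and $\|h\theta\|\le2^{-i}$. Put $t_i(p)=\lfloor\log_2|h|\rfloor$, or
$t_i(p)=\infty$ if there is no such $h$. This is non-decreasing in $i$. Call
$i$ a {\em turn} of $p$ if $t_i(p)<t_{i+1}(p)$ and $i+t_i(p)\le L$. Note that
these definitions, and (\ref{tele}), make sense for every real $\theta$.

\head{Lemma 6} For every integer $r\ge36$, the total number of turns of all
the switch values is $O((L/r+r^2K)|P|)$.

\head{Proof} Divide the turns of each $p$ into groups of $2r$ consecutive
turns, discarding fewer than $2r$. For a group $k_1<\cdots<k_{2r}$, write
$\tau_a=t_{k_a}(p)$, so that $\tau_1<\cdots<\tau_{2r}$. Discard the group if
$$(k_{2r}+\tau_{2r})-(k_1+\tau_1)>r^2.$$
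This happens to at most $L/r^2$ groups of $p$, containing at most $2L/r$
turns.

Let $i$ be the largest multiple of $r^2$ not exceeding $k_1$, and put
$i'=i+2r^2$. Discard the group also if $i<i_0$, or if
$b_{i'}(p)+f_{i'}(p)>b_i(p)+f_i(p)$. The sum of the two ranges of $p$
increases at most $2K$ times, so this concerns $O(K)$ values of $i$. Each
value arises from at most $r$ groups of $p$, so we lose $O(r^2K)$ turns of
$p$.

For a remaining group, let $t$ be the multiple of $r$ with
$\tau_r<t\le\tau_r+r$. Then $t\le\tau_{2r}$. Assign the group to the
$(t,i)$-cell containing $p$. Different groups of $p$ have different values of
$t$. Since $k_{2r}<i'$, every other switch value in the $i'$-strip of $p$ is at
distance at least $2^t$ from $p$. The switch values with a group assigned to a
given cell therefore form an $(i,i')$-scattered set. By Lemma 5, each cell
receives at most four groups.

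Now consider the $r$ switch values $p+h$ that define $\tau_1,\ldots,\tau_r$.
They satisfy $|h|<2^t$ and $\|h\theta\|\le2^{-i}$, so they lie in the assigned
cell and its eight neighbours. The numbers $|h|$ belong to distinct intervals
$[2^{\tau_a},2^{\tau_a+1})$, and $t-r^2\le\tau_1$. Hence a
$(t-r^2,i+r^2)$-cell contains at most two of these switch values. The nine
cells thus have total $r^2$-excess at least $r/2-9\ge r/4$.

In all these cells $i$ is a multiple of $r^2$, and $t+i$ is a multiple of $r$
in $[0,L]$. Applying (\ref{tele}) once for each value of $t+i$, we find that
their total $r^2$-excess is at most $(L/r+1)|P|$. Each cell is counted for at
most $36$ groups. So at most $144(L/r+1)|P|/r$ groups remain, and they contain
$O((L/r+1)|P|)$ turns. \qed

\medskip
A long stretch without turns confines $\theta$ to a small part of any interval
known to contain it. To make this precise, fix an integer $m\ge1$. Say that
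$p$ is {\em straight at $u$} for $\theta$ if
$$t_i(p)=t_{i+m}(p)=u-i\quad\mbox{for some }i\ge i_0.$$
The {\em children} of a dyadic interval of length $2^{-u}$ are its dyadic
subintervals of length $2^{-u-m}$. In the next lemma the window is fixed and
$\theta$ varies.

\head{Lemma 7} Let $I$ be a dyadic interval of length $2^{-u}$. There are
$O(m|P|)$ pairs $(p,I')$ such that $I'$ is a child of $I$ and $p$ is straight
at $u$ for some $\theta\in I'$.

\head{Proof} Fix $\theta_0\in I$, and use $\theta_0$ to place the switch values
in cells. Suppose that $p$ is straight at $u$ for $\theta\in I$, with $i$ as in
the definition and $t=u-i$. Since $t_i(p)=t$ and $|\theta-\theta_0|\le2^{-u}$,
\begin{equation}\label{alone}
\|h'\theta_0\|>2^{-i-1}\quad\mbox{whenever }p+h'\in P\mbox{ and }
0<|h'|<2^{t-1}.
\end{equation}
Since $t_{i+m}(p)=t$, there are integers $h,a$ with $p+h\in P$,
$2^t\le|h|<2^{t+1}$ and $|h\theta-a|\le2^{-i-m}$. With $z=h\theta_0-a$ we have
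\begin{equation}\label{near}
|z|\le3\cdot2^{-i}\quad\mbox{and}\quad|\theta-\theta_0+z/h|\le2^{-u-m}.
\end{equation}
This $h$ would violate (\ref{alone}) if $(t,i)$ were replaced by $(t+k,i-k)$
with $k\ge3$. So each $p$ occurs with at most three values of $t$ as $\theta$
ranges over $I$.

Fix $p$ and $t$. By (\ref{alone}), $p$ is alone in its $(t-1,i+1)$-cell. By
(\ref{near}), $p+h$ lies in a cell of the same shape at most six steps away in
each coordinate; call these cells {\em nearby}. Suppose that $\theta$ and
$\theta'$ give switch values $p+h$ and $p+h'$ in the same
$(t-1-m,i+1+m)$-cell. Then $|h-h'|\le2^{t-1-m}$. Also $|z-z'|<1/2$ because
$i\ge4$, and so $|z-z'|\le2^{-i-1-m}$. Consequently
$$\Big|\frac zh-\frac{z'}{h'}\Big|\le\frac{|z-z'|}{|h|}
+\frac{|z'|\,|h-h'|}{|hh'|}\le2\cdot2^{-u-m},$$
and $|\theta-\theta'|\le4\cdot2^{-u-m}$ by (\ref{near}). Each occupied small
cell thus accounts for $O(1)$ children. The number of children arising from
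$(p,t)$ is therefore $O(1+\Sigma)$, where $\Sigma$ is the total $m$-excess of
the nearby cells.

A cell is nearby for $O(1)$ pairs $(p,t)$, since each such $p$ is alone in its
own cell. We sum over the at most $3|P|$ pairs, using (\ref{tele}) once for
each residue class of $i$ modulo $m$. The total is $O(m|P|)$. \qed

\medskip
We turn to part (c). Put $\varepsilon=(\gamma-1/2)/7$. Let $m$ be a large
integer, depending on $\varepsilon$ in a way specified at the end. Given a
large $n$, let $L$ be the largest multiple of $m$ with $2^{CL}\le n$, and put
$H=2^L$ and $K=\lceil\delta\log n\rceil$. Take the window supplied by Lemma 2,
and let $\theta$ be irrational and $K$-flat on it. Choosing first $r$ large
and then $\delta$ small in Lemma 6, we ensure that there are at most
$\varepsilon|P|L/m$ turns in all.

Let $i^*=\lfloor(1/2-\varepsilon)L\rfloor$. If $t_{i^*}(p)>L/2$, then $p$ is
alone in its $(\lfloor L/2\rfloor,i^*)$-cell. There are
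$O(H^{1-\varepsilon})$ such $p$, which is $o(|P|)$ by (\ref{dense}). Take any
other $p$, and suppose that it has $\sigma$ turns. They cut
$\{i_0,\ldots,i^*\}$ into at most $\sigma+1$ runs on which $t_i(p)$ is
constant. A run of length $\ell$ contains at least $\ell/m-2$ values of $i$
such that $i+m$ is also in the run and $m$ divides $i+t_i(p)$. As $i+t_i(p)$
is strictly increasing, $p$ is straight at no fewer than
$(i^*-i_0)/m-2\sigma-2$ of the numbers $u=0,m,\ldots,L-m$.

Summing over $p$, we find at least $(1/2-4\varepsilon)|P|L/m$ pairs $(p,u)$
with $p$ straight at $u$. So for at least $(1/2-5\varepsilon)L/m$ of these
$L/m$ values of $u$, at least $\varepsilon|P|$ switch values are straight at
$u$.

Call a child $I'$ of $I$ {\em popular} if it occurs in at least
$\varepsilon|P|$ of the pairs counted in Lemma 7. Each interval has at most
$C_1m/\varepsilon$ popular children, for a constant $C_1\ge1$. We have shown
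that the descent from $[0,1)$ to the dyadic interval of length $1/H$ containing
$\theta$, which takes $L/m$ steps, passes to a popular child in all but at most
$(1/2+5\varepsilon)L/m$ of them. The number of intervals that can be reached
in this way is at most
$$2^{L/m}\,(C_1m/\varepsilon)^{L/m}\,2^{(1/2+5\varepsilon)L}
\le H^{1/2+6\varepsilon},$$
provided that $m$ was chosen with $2C_1m/\varepsilon\le2^{\varepsilon m}$.
Hence the $K$-flat irrationals have $\gamma$-content at most
$H^{-\varepsilon}$. By Lemma 2, $E(\delta\log n,n)$ has $\gamma$-content
$O(H^{-\varepsilon})=O(n^{-\varepsilon/C})$. Taking $\delta\le\varepsilon/C$
proves (c), and with it the Main Lemma. \qed

\bigskip
\noindent{\bf References}

\noindent 1. V. Jarn\'{\i}k, {\em Zur metrischen Theorie der diophantischen
Approximationen}. Prace Matematyczno-Fizyczne 36, 1928--29.

\noindent 2. I. J. Good, {\em The fractional dimensional theory of continued
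fractions}. Proceedings of the Cambridge Philosophical Society 37, 1941.

\noindent 3. K. F. Roth, {\em Remark concerning integer sequences}. Acta
Arithmetica 9, 1964.

\noindent 4. W. M. Schmidt, {\em Irregularities of distribution VI}.
Compositio Mathematica 24, 1972.

\noindent 5. W. M. Schmidt, {\em Irregularities of distribution VII}. Acta
Arithmetica 21, 1972.

\noindent 6. H. L. Montgomery and R. C. Vaughan, {\em The large sieve}.
Mathematika 20, 1973.

\noindent 7. P. Liardet, {\em Discr\'epance sur le cercle}. Primaths I,
Universit\'e de Marseille, 1979.

\noindent 8. J. Beck, {\em Balancing families of integer sequences}.
Combinatorica 1, 1981.

\noindent 9. G. Hal\'asz, {\em On Roth's method in the theory of irregularities
of point distributions}. Recent Progress in Analytic Number Theory, Vol.~2,
Academic Press, 1981.

\noindent 10. J. Beck, {\em On irregularities of $\pm1$-sequences}.
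\"Osterreich. Akad. Wiss. Math.-Natur. Kl. Sitzungsber. II 195, 1986.

\noindent 11. K. Falconer, {\em Fractal Geometry}. Wiley, 1990.

\noindent 12. T. \L uczak, {\em On the fractional dimension of sets of
continued fractions}. Mathematika 44, 1997.

\noindent 13. R. Hochberg, {\em Large discrepancy in homogeneous
quasi-arithmetic progressions}. Combinatorica 26, 2006.

\noindent 14. K. O'Bryant, B. Reznick and M. Serbinowska, {\em Almost
alternating sums}. American Mathematical Monthly 113, 2006.

\noindent 15. S. Vijay, {\em On the discrepancy of quasi-progressions}.
Electronic Journal of Combinatorics 15, R104, 2008.

\noindent 16. T. Tao, {\em The Erd\H{o}s discrepancy problem}. Discrete
Analysis, 2016.

\noindent 17. Z. Wei, {\em Tight bounds for Tusn\'ady's problem in the plane}.
arXiv:2610.08130, 2026.

\end{document}
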